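\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A principle of stationary action]
{Path-dependent Hamilton--Jacobi equations with non-convex Hamiltonians:
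a principle of stationary action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a principle of stationary action for Hamilton--Jacobi equations whose
Hamiltonian is neither convex nor concave. For such equations, the minimax (viscosity)
solution need not be a critical value of the classical action. We show that this defect
disappears once velocity and momentum may depend on the tosses of a fair coin:
the topological saddle values of the expected action converge to the minimax solution,
at an explicit rate. The Hamiltonian may depend on the path, on the solution, and
measurably on time, but the principle appears to be new already for smooth equations
on $\R^d$. We deduce that every point of the graph of the solution is the origin of a
characteristic that stays in the graph and whose momentum has a martingale part.
For zero-sum differential games with delay, this gives a maximum principle that needs
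no smoothness of the value function.
\end{abstract}
\maketitle

\noindent\textbf{AMS 2020:} 35F21, 49L25, 49N70, 58E05, 34K35

\section{Introduction}
This paper concerns terminal-value problems
\begin{equation}\label{E:PPDE}
\begin{split}
\partial_t u+H(t,x,u,\partial_x u)&=0,\quad (t,x)\in[0,T)\times D([0,T],\R^d),\\
u(T,\cdot)&=h,
\end{split}
\end{equation}
where $\partial_t$ and $\partial_x$ are path derivatives and $H$ is non-anticipating and
Borel measurable in $t$. Bandini and Keller \cite{BK} proved that \eqref{E:PPDE} has exactly
one minimax solution. Equations on $\R^d$ with continuous Hamiltonian are a special case,
and there the minimax solution is the viscosity solution \cite{Subbotin}.
We ask how this solution can be recovered from the characteristics of \eqref{E:PPDE}.

Suppose for the moment that $H$ does not depend on $u$. The characteristics that start at
$(t_0,x_0)$ are the critical points of the action
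\begin{equation}\label{E:Action}
\mathcal{A}(x,z)=h(x)+\int_{t_0}^T\bigl[H(t,x,z(t))-z(t)\cdot x'(t)\bigr]\,\dd t,
\qquad x=x_0\text{ on }[0,t_0].
\end{equation}
If $H$ is convex or concave in $z$, then $u(t_0,x_0)$ is the extremal critical value of
$\mathcal{A}$. This is the principle behind the Hopf--Lax formula and behind the link between
dynamic programming and Pontryagin's maximum principle. For other Hamiltonians,
in particular for those of differential games, there are two different theories.
One is that of minimax and viscosity solutions. The other, due to Chaperon, Sikorav, and
Viterbo \cite{Chaperon,Viterbo}, selects a critical value of the action by a topological
min-max and yields the \emph{variational solution}. The two solutions differ in general.
In fact, $u(t_0,x_0)$ need not be a critical value of $\mathcal{A}$ at all
(see section~\ref{S:Example}).

We show that the topological selection does give the minimax solution if it is applied to
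\emph{random} curves. Divide $[t_0,T]$ into $n$ equal steps and toss a fair coin after each
step. Let $x'$ and $z$ be step processes adapted to the tosses. Then $\E\mathcal{A}(x,z)$ is a
function on a Euclidean space, with leading part $-\E\int z\cdot x'\,\dd t$. Let $c_n^-$ and
$c_n^+$ be its two saddle values with respect to this quadratic form.
Our main result (Theorem~\ref{T:Main}) states that, for Lipschitz data,
\begin{equation}\label{E:Intro:Main}
\abs{c_n^\pm-u(t_0,x_0)}\le C\Bigl(\frac{\log n}{n}\Bigr)^{1/3}.
\end{equation}
No convexity of $H$ or $h$ is assumed. The definition of $c_n^\pm$ involves a single
functional and a single min-max. It contains no feedback strategies and no iteration in time.
No noise is added to the dynamics either: the coin enlarges the set of competitors
and leaves the action unchanged.

For $C^1$ data, the numbers $c_n^\pm$ are critical values. Passing to the limit in the
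critical point equations, we obtain a method of characteristics for minimax solutions
(Theorem~\ref{T:Char}). For a smooth equation on $\R^d$ it reads
\begin{equation}\label{E:Intro:Char}
\begin{gathered}
\dd X=H_z\,\dd t,\qquad \dd Y=(Z\cdot H_z-H)\,\dd t,\qquad
\dd Z=-(H_x+H_yZ)\,\dd t+\dd M,\\
Z_T=\nabla h(X_T),\qquad Y_t=u(t,X_t)\text{ for all }t,
\end{gathered}
\end{equation}
where $M$ is a martingale. Thus the classical system survives the formation of singularities
at the price of one term with mean zero. For differential games, this becomes a maximum
principle that holds at every initial position (Theorem~\ref{T:PMP}).

We do not claim that the rate in \eqref{E:Intro:Main} is optimal. Also, Theorems~\ref{T:Char}
and~\ref{T:PMP} assert the existence of a characteristic in the graph of $u$. They do not say
that every characteristic lies there. The right value is singled out by \eqref{E:Intro:Main}.

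\subsection{Further related literature}
For minimax solutions of path-dependent equations, see \cite{GLP,BK,Gomoyunov} and the
references there.

The closest earlier link between variational and viscosity solutions is due to Wei
\cite{Wei} (see also Roos \cite{Roos}). On $\R^d$, the viscosity solution is obtained by
restarting the variational solution on finer and finer partitions of the time interval.
That procedure makes a new selection at every step, and its output is not presented as a
critical value of one action.

Random open-loop controls were brought into deterministic games by Krasovskii and Tret'yakov
\cite{KT}. Their stochastic program maximin was developed mainly for linear dynamics and convex
costs \cite{KK}. One may regard \eqref{E:Intro:Main} as a non-convex counterpart, in which
linking takes the place of convex duality.

Representations of minimax solutions by classical characteristics are available for convex
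Hamiltonians \cite{Subbotina}. In games, the adjoint variable may jump on singular surfaces,
and these have traditionally been studied case by case under piecewise smoothness assumptions
\cite{Isaacs,Melikyan}; see also \cite[section~4]{YD}. For smooth Hamiltonians, Evans
\cite{Evans10,Evans14} derived averaged representation formulas from the adjoint of the
viscous equation (see also \cite{CGT,Chen}). The martingale in \eqref{E:Intro:Char} is a
pathwise counterpart of the dissipation measure in \cite{Evans10,CGT}, so the presence of such
a term is anticipated by those works. What we add is the variational principle, from which
we obtain characteristics for non-smooth and path-dependent data.

\subsection{Some difficulties and their resolutions}
To bound a saddle value from above, one needs a \emph{continuous} surface on which the action
is small. The natural candidate is the graph of the extremal aiming strategy of Krasovskii and
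Subbotin \cite{KS}, in its proximal form \cite{CLS}. This strategy is discontinuous, and
continuous strategies are in general strictly worse \cite{BS}. We use the coin to choose among
finitely many aiming directions, with probabilities that depend continuously on the path.
Interpolation between directions is then needed only on an event of small probability.

Closeness of $c_n^\pm$ to $u(t_0,x_0)$ does not imply that critical points stay near the graph
of $u$, because errors of opposite signs could cancel. We therefore locate almost critical
points near both of our surfaces, by an argument in the spirit of Ghoussoub and Preiss
\cite{GP}. Compactness of their momenta follows from a martingale estimate of Meyer--Zheng
type \cite{MZ}.

\subsection{Organization of the rest of the paper}
The assumptions and the facts that we need about minimax solutions are collected in
section~\ref{S:Setting}. The expected action is defined in section~\ref{S:Action}, and the main
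theorem is proved in section~\ref{S:Main}. Characteristics are constructed in
section~\ref{S:Char} and applied to games in section~\ref{S:Games}. Section~\ref{S:NonPPDE}
treats equations on $\R^d$ and shows that the coin cannot be dispensed with. The appendix
verifies the properties of a penalty functional.

\section{Setting and notation}\label{S:Setting}
Put $\Omega:=D([0,T],\R^d)$ and $\norm{x}_t:=\sup_{s\le t}\abs{x(s)}$. The data are
$H:[0,T]\times\Omega\times\R\times\R^d\to\R$ and $h:\Omega\to\R$. We work under the following
assumption. Locally Lipschitz data are discussed in Remark~\ref{R:Local}.

\begin{assumption}\label{A:H}
There is a constant $L\ge1$ with the following properties.

(i) The functions $t\mapsto H(t,x,y,z)$ are Borel measurable, and $\abs{H(t,0,0,0)}\le L$.

(ii) For all arguments,
\[
\abs{H(t,x,y,z)-H(t,\tilde x,\tilde y,\tilde z)}
\le L\bigl[(1+\abs{z})\norm{x-\tilde x}_t+\abs{y-\tilde y}+\abs{z-\tilde z}\bigr].
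\]

(iii) The functions $y\mapsto H(t,x,y,z)$ are non-increasing.

(iv) $\abs{h(x)-h(\tilde x)}\le L\norm{x-\tilde x}_T$ for all $x$, $\tilde x\in\Omega$.
\end{assumption}

Let $\mathcal{X}(s,x)$ be the set of all $w\in\Omega$ that equal $x$ on $[0,s]$ and are
absolutely continuous on $[s,T]$ with $\abs{w'(t)}\le L(1+\norm{w}_t)$ a.e.
Assumption~\ref{A:H} implies Assumptions~4.1 and~4.2 of \cite{BK}. Hence
\eqref{E:PPDE} has a unique minimax $L$-solution $u$ by \cite[Theorem~6.4]{BK}. We use only the
following properties, which are part of the definition of such a solution.

\begin{theorem}[\cite{BK}]\label{T:BK}
The function $u$ is continuous and non-anticipating, and $u(T,\cdot)=h$. For all
$(s,x,p)\in[0,T)\times\Omega\times\R^d$, there is a $w\in\mathcal{X}(s,x)$ such that the
solution of
\begin{equation}\label{E:Subbotin}
y'(t)=p\cdot w'(t)-H(t,w,y(t),p),\qquad y(s)=u(s,x),
\end{equation}
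satisfies $y(t)\ge u(t,w)$ on $[s,T]$. There is also a $w\in\mathcal{X}(s,x)$ for which
$y(t)\le u(t,w)$ on $[s,T]$.
\end{theorem}

From now on, fix $(t_0,x_0)\in[0,T)\times\Omega$ and put
\[
I:=[t_0,T],\qquad u_0:=u(t_0,x_0),\qquad \cK:=\mathcal{X}(t_0,x_0).
\]
Let $\cC$ be the set of all paths that equal $x_0$ on $[0,t_0]$ and are continuous on $I$. It is
an affine space over the Banach space $\cC_0$ of continuous paths that vanish on $[0,t_0]$, with
norm $\norm{\cdot}_T$. The set $\cK$ is compact in $\cC$, and its elements have uniformly bounded
speed on $I$. Moreover, $\mathcal{X}(s,w)\subset\cK$ whenever $s\ge t_0$ and $w\in\cK$.

By the Riesz representation theorem, every $k\in\cC_0^*$ acts on absolutely continuous paths by
\begin{equation}\label{E:Riesz}
k[e]=\int_I k(t)\cdot e'(t)\,\dd t,
\end{equation}
where the supremum and the total variation of the function $k(\cdot)$ are at most $\norm{k}$.
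In this way we regard $\cC_0^*$ as a subspace of $L^2:=L^2(I;\R^d)$. For example, the derivative
of $x\mapsto F(x(s))$ is $\nabla F(x(s))\mathbf{1}_{[t_0,s)}$.

Constants $C$ may change from line to line. They may depend on $d$, $L$, $T$, $(t_0,x_0)$, and the
parameter $\Lambda$ below, but not on $n$.

\section{The expected action}\label{S:Action}
Let $n\ge2$, $\delta:=(T-t_0)/n$, and $t_j:=t_0+j\delta$. Consider $n-1$ independent tosses of a
fair coin. For $t\in[t_j,t_{j+1})$, let $\cG_t$ be generated by the first $j$ tosses, and put
$\cG_T:=\cG_{t_{n-1}}$. Let $V_n$ be the finite-dimensional space of adapted $\R^d$-valued
processes that are constant on each $[t_j,t_{j+1})$, with
\[
\norm{a}^2:=\E\int_I\abs{a_t}^2\,\dd t.
\]
We write $\Pi$ for the orthogonal projection onto adapted step processes.

Given $(a,z)\in V_n\times V_n$, let $X\in\cC$ be the random path with $X'=a$ on $I$. Let $Y$ solve
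\begin{equation}\label{E:BSDE}
Y_t=\E\Bigl[h(X)+\int_t^T\bigl[H(s,X,Y_s,z_s)-z_s\cdot a_s\bigr]\,\dd s\Bigm|\cG_t\Bigr].
\end{equation}
That is, one solves an ordinary differential equation backwards on each step and averages over
one toss at each $t_j$.

\begin{definition}\label{D:Action}
The \emph{expected action} is $J_n(a,z):=Y_{t_0}$. Let $\cS_n^\pm$ be the set of all continuous
maps $\gamma:V_n\to V_n\times V_n$ for which $a\mapsto\gamma(a)-(a,\pm a)$ is bounded.
The \emph{saddle values} of $J_n$ are
\[
c_n^+:=\inf_{\gamma\in\cS_n^+}\,\sup_{a\in V_n}J_n(\gamma(a)),\qquad
c_n^-:=\sup_{\gamma\in\cS_n^-}\,\inf_{a\in V_n}J_n(\gamma(a)).
\]
\end{definition}

If $H$ does not depend on $y$, then $J_n(a,z)=\E\mathcal{A}(X,z)$. The subspaces $\{z=a\}$ and
$\{z=-a\}$ are the negative and the positive space of the form $-\E\int z\cdot a\,\dd t$. So
Definition~\ref{D:Action} is the usual construction of the saddle point theorem \cite{Rabinowitz}.

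\begin{lemma}\label{L:Link}
The images of any $\gamma^+\in\cS_n^+$ and $\gamma^-\in\cS_n^-$ intersect. In particular,
$c_n^-\le c_n^+$.
\end{lemma}
\begin{proof}
The map $(a,b)\mapsto\gamma^+(a)-\gamma^-(b)$ is a bounded continuous perturbation of the linear
isomorphism $(a,b)\mapsto(a-b,a+b)$. It has a zero by Brouwer's theorem.
\end{proof}

We shall use the standard linearization of \eqref{E:BSDE}. Let $Y$ and $\tilde Y$ solve
equations of this form with terminal values $\eta$, $\tilde\eta$ and adapted integrands $F(s,y)$,
$\tilde F(s,y)$. If $F$ is non-increasing and $L$-Lipschitz in $y$, then
\begin{equation}\label{E:Lin}
Y_t-\tilde Y_t=\E\Bigl[\Gamma_{t,T}\,(\eta-\tilde\eta)
+\int_t^T\Gamma_{t,s}\,(F-\tilde F)(s,\tilde Y_s)\,\dd s\Bigm|\cG_t\Bigr].
\end{equation}
Here $\Gamma_{t,s}\in[e^{-LT},1]$ is the exponential of the integral over $[t,s]$ of the difference
quotient of $F$ between $Y$ and $\tilde Y$.

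Next we compute the gradient of $J_n$. Let $\cP_n\subset\cC$ consist of the paths that are affine on
each $[t_j,t_{j+1}]$. Only the restrictions of the data to $\cP_n$ enter $J_n$. By summation by
parts, a linear functional on the directions of $\cP_n$ has the form \eqref{E:Riesz} with a unique step
function $k(\cdot)$, whose supremum and total variation are at most the norm of the functional.

\begin{lemma}\label{L:Gradient}
Suppose that $h$ is $C^1$ on $\cP_n$ and that each $H(s,\cdot)$ is $C^1$ on $\cP_n\times\R\times\R^d$.
Given $(a,z)$, let $g$ be the derivative of $h$ at $X$ and $(k_s,\rho_s,v_s)$ that of $H(s,\cdot)$ at
$(X,Y_s,z_s)$. Put
\begin{equation}\label{E:zeta}
\Gamma_t:=\exp\int_{t_0}^t\rho_s\,\dd s,\qquad
\zeta_t:=\Gamma_T\,g(t)+\int_I\Gamma_s\,k_s(t)\,\dd s.
\end{equation}
Then $J_n$ is $C^1$ and
\begin{equation}\label{E:Gradient}
\nabla_aJ_n=\Pi(\zeta-\Gamma z),\qquad \nabla_zJ_n=\Pi\bigl(\Gamma(v-a)\bigr).
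\end{equation}
Moreover, $\abs{v}\le L$, $-L\le\rho\le0$, and $\zeta$ is a (non-adapted) step process with
\begin{equation}\label{E:zeta:bound}
\abs{\zeta_{t_j}}\le C\Bigl(1+\int_{t_j}^T\abs{z_s}\,\dd s\Bigr),\qquad
\sum_{j<n-1}\abs{\zeta_{t_{j+1}}-\zeta_{t_j}}\le C\Bigl(1+\int_I\abs{z_s}\,\dd s\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Solutions of Carath\'eodory equations depend differentiably on parameters, so $J_n$ is $C^1$.
Differentiate \eqref{E:BSDE} in a direction $(b,q)$, and let $e\in\cC_0$ satisfy $e'=b$. Solving the
resulting linear equation gives the derivative
\[
\E\Bigl[\Gamma_T\,g[e]+\int_I\Gamma_s\bigl(k_s[e]+(v_s-a_s)\cdot q_s-z_s\cdot b_s\bigr)\,\dd s\Bigr].
\]
By \eqref{E:Riesz}, this is \eqref{E:Gradient}. The bounds follow from Assumption~\ref{A:H}. Indeed,
$\norm{g}\le L$, $\norm{k_s}\le L(1+\abs{z_s})$, and $k_s(t_j)=0$ for $s\le t_j$ because $H$ is
non-anticipating.
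\end{proof}

\section{Principle of stationary action}\label{S:Main}
Put $\eps=\eps_n:=(n^{-1}\log n)^{1/3}$.

\begin{theorem}\label{T:Main}
For all sufficiently large $n$,
\begin{equation}\label{E:Main}
u(t_0,x_0)-C\eps_n\le c_n^-\le c_n^+\le u(t_0,x_0)+C\eps_n.
\end{equation}
If the data are $C^1$ as in Lemma~\ref{L:Gradient}, then $c_n^-$ and $c_n^+$ are critical values of $J_n$.
\end{theorem}

\begin{remark}
The choice of min-max is immaterial. Consider any family of sets that contains the images of the maps in
$\cS_n^+$ and whose members meet the image of every map in $\cS_n^-$. The inf-sup of $J_n$ over this
family lies in $[c_n^-,c_n^+]$. Homological min-max classes are of this kind.
\end{remark}

The proof rests on two particular surfaces. Define $\varphi:\R^d\to\R^d$ by
$\varphi(a):=(1-L/\abs{a})^+a$ and $\varphi(0):=0$. Then
\begin{equation}\label{E:phi}
\abs{a-\varphi(a)}\le L,\qquad \varphi(a)\cdot a=L\abs{\varphi(a)}+\abs{\varphi(a)}^2.
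\end{equation}
For $\Lambda\ge L$ and $(t,x)\in I\times\cC$, put
\begin{align*}
u^+_\Lambda(t,x)&:=\min_{w\in\cK}\{u(t,w)+\Lambda\norm{x-w}_t\},\\
u^-_\Lambda(t,x)&:=\max_{w\in\cK}\{u(t,w)-\Lambda\norm{x-w}_t\}.
\end{align*}
With $(a,z)\in V_n\times V_n$ we also associate the adapted solution $y$ of the forward equation
\begin{equation}\label{E:Forward}
y'_t=z_t\cdot a_t-H(t,X,y_t,z_t),\qquad y_{t_0}=u_0.
\end{equation}

\begin{proposition}\label{P:Aim}
Let $\Lambda\ge L$ and $R:=4\Lambda e^{10LT}$. For all sufficiently large $n$, there are continuous maps
$p^\pm:V_n\to V_n$ with $\abs{p^\pm(a)_t}\le R$ such that the surfaces
\[
\gamma^\pm(a):=\bigl(a,\,p^\pm(a)\pm\varphi(a)\bigr)
\]
have the following property. If $a\in V_n$ and $(X,y)$ is associated with $\gamma^\pm(a)$, then
\begin{equation}\label{E:Aim}
\E\sup_{t\in I}\Bigl[\pm\bigl(u^\pm_\Lambda(t,X)-y_t\bigr)
+\frac12\int_{t_0}^t\abs{\varphi(a_s)}^2\,\dd s\Bigr]^+\le C\eps.
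\end{equation}
\end{proposition}

Note that $\gamma^\pm\in\cS_n^\pm$ by \eqref{E:phi}.

\subsection{Proof of Proposition~\ref{P:Aim}}
It suffices to treat the upper sign. The lower sign follows by passing to $-u$, $-h$, and
$-H(t,x,-y,-z)$, and by changing the signs of $y$ and $z$. There are four steps.

(i) Penalty functional: For $e\in\cC_0$, put
\[
\psi(t,e):=\Bigl(\eps^2+\norm{e}_t^2-\abs{e(t)}^2+\frac{\abs{e(t)}^4}{\norm{e}_t^2}\Bigr)^{1/2},
\]
with $0/0:=0$. The functional $\psi^2-\eps^2$ is due to Zhou \cite{Zhou}, and penalties of this square root
type were used in \cite{GLP}. In appendix~\ref{S:Appendix} we check that $\psi$ and a non-anticipating
$\R^d$-valued functional $\partial\psi$ are continuous in $e$ and satisfy
\begin{equation}\label{E:psi1}
\psi(t,e)\ge\tfrac12\norm{e}_t,\qquad\abs{\partial\psi(t,e)}\le2,
\end{equation}
and that, for absolutely continuous $e$ and $s\le t$,
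\begin{equation}\label{E:psi2}
\frac{\dd}{\dd t}\psi(t,e)=\partial\psi(t,e)\cdot e'(t),\qquad
\abs{\partial\psi(t,e)-\partial\psi(s,e)}\le\frac{C}{\eps}\int_s^t\abs{e'}.
\end{equation}
Let $\lambda(t):=2\Lambda e^{10L(T-t)}$ and
\[
U(t,x):=\min_{w\in\cK}\{u(t,w)+\lambda(t)\,\psi(t,x-w)\},\qquad(t,x)\in I\times\cC.
\]
This function is non-anticipating. It is continuous in $x$ because $\cK$ is compact.

(ii) Guides: Group the steps into blocks of $\lceil n\eps^2\rceil$ steps, the last block being possibly
shorter. Denote the endpoints of the blocks by $t_0=s_0<\dots<s_N=T$. Put $m:=\lceil(d+1)\log_2n\rceil$.
Choose $q_1,\dots,q_K$ in the closed ball of radius $R$ in $\R^d$, with $K\le C\eps^{-d}$, such that each
point of this ball has distance less than $\eps$ from some $q_j$. Since $\eps\ge1/n$,
\begin{equation}\label{E:Parameters}
s_{i+1}-s_i\le C\eps^2,\qquad N\le C\eps^{-2},\qquad Nm\delta\le C\eps,\qquad K2^{-m}\le C\eps.
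\end{equation}

Call $w\in\cK$ an \emph{$i$-guide} of $x\in\cC$ if
\[
u(s_i,w)+\lambda(s_i)\,\psi(s_i,x-w)<U(s_i,x)+\eps^3,
\]
and call $\lambda(s_i)\,\partial\psi(s_i,x-w)$ its \emph{slope}. Slopes have norm at most $R$.
Let $O_{ij}$ be the set of all $x$ that have an $i$-guide whose slope has distance less than $\eps$ from $q_j$.
Membership depends only on $x|_{[0,s_i]}$, and the sets $O_{i1},\dots,O_{iK}$ form an open cover of the metric
space of these restrictions. Hence there are continuous functions $\theta_{ij}\ge0$ of $x|_{[0,s_i]}$ such that
$\sum_j\theta_{ij}=1$ and $\theta_{ij}=0$ outside $O_{ij}$.

(iii) Definition of $p=p^+(a)$: Let $a\in V_n$ and consider the $i$-th block. Split $[0,1)$ into consecutive
half-open intervals $I_1,\dots,I_K$ of lengths $\theta_{i1}(X),\dots,\theta_{iK}(X)$. They are
$\cG_{s_i}$-measurable. The $m$ tosses at the times $s_i+\delta,\dots,s_i+m\delta$ select a dyadic interval
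$D\subset[0,1)$ of length $2^{-m}$, uniformly and independently of $\cG_{s_i}$. Put
\[
p_t:=\sum_{j=1}^K 2^m\abs{D\cap I_j}\,q_j\quad\text{if }s_i+m\delta\le t<s_{i+1},
\]
and $p_t:=0$ on the rest of the block. (If the block has at most $m$ steps, no $D$ is needed.)
Then $p\in V_n$, $\abs{p}\le R$, and $p$ depends continuously on $a$.

For each outcome, choose an $i$-guide $w_i$ of $X$ as follows. If $D\subset I_j$ for some $j$, then
$X\in O_{ij}$, and we take a guide whose slope is within $\eps$ of $q_j$. Otherwise we take any guide.
Let $p^*_t$ be the slope of $w_i$ for $t\in[s_i,s_{i+1})$. At most $K$ dyadic intervals fail to lie in a
single $I_j$. Therefore, by \eqref{E:Parameters},
\begin{equation}\label{E:pp}
\E\int_I\abs{p-p^*}\,\dd t\le T\eps+2R\,(TK2^{-m}+Nm\delta)\le C\eps.
\end{equation}

(iv) Pathwise estimate: Fix an outcome. Write $\varphi=\varphi(a_t)$ and $z=p+\varphi$. By Theorem~\ref{T:BK},
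we can change $w_i$ after time $s_i$, within $\cK$, so that the solution $\eta_i$ of \eqref{E:Subbotin} with data
$(s_i,w_i,p^*_{s_i})$ satisfies $\eta_i(t)\ge u(t,w_i)$. On the $i$-th block, put $e:=X-w_i$ and
\[
W_t:=\eta_i(t)+\lambda(t)\,\psi(t,e),
\]
where the last block includes $T$. By \eqref{E:psi1} and the definition of a guide,
\begin{equation}\label{E:W}
W_t\ge U(t,X)\ge u^+_\Lambda(t,X),\qquad W_{t_0}=u_0+\lambda(t_0)\,\eps,\qquad
W_{s_i}\le W_{s_i-}+\eps^3.
\end{equation}
Inside the block, \eqref{E:psi2} gives
\[
W'=p^*\cdot a-H(t,w_i,\eta_i,p^*)+\lambda'\psi+(\lambda\,\partial\psi-p^*)\cdot e'.
\]
For large $n$, we have $\abs{p^*}\le2\lambda(s_i)\le4\lambda(t)$. Thus
$-\lambda'\psi\ge5L\lambda\norm{e}_t\ge L(1+\abs{p^*})\norm{e}_t$. Since $W\ge\eta_i$,
Assumption~\ref{A:H}~(ii) and~(iii) yield
\[
W'\le p^*\cdot a-H(t,X,W,p^*)+\abs{\lambda\,\partial\psi-p^*}\,\abs{e'}.
\]
Next we replace $p^*$ by $z$. By Assumption~\ref{A:H}~(ii) and \eqref{E:phi},
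\begin{align*}
&[p^*\cdot a-H(t,X,W,p^*)]-[z\cdot a-H(t,X,W,z)]\\
&\qquad\le\abs{p-p^*}(\abs{a}+L)+L\abs{\varphi}-\varphi\cdot a
\le\abs{p-p^*}(2L+\abs{\varphi})-\abs{\varphi}^2.
\end{align*}
Subtracting \eqref{E:Forward}, we obtain
\[
(W-y)'\le\kappa\,(W-y)+r-\abs{\varphi}^2,\qquad
r:=\abs{\lambda\,\partial\psi-p^*}\,\abs{e'}+\abs{p-p^*}(2L+\abs{\varphi}),
\]
with a measurable function $\kappa$ taking values in $[0,L]$. Variation of constants, together with
\eqref{E:W} and $N\eps^3\le C\eps$, gives
\begin{equation}\label{E:Wy}
W_t-y_t\le C\eps+e^{LT}\int_{t_0}^tr\,\dd s-\int_{t_0}^t\abs{\varphi}^2\,\dd s.
\end{equation}

It remains to estimate $r$. On the $i$-th block, \eqref{E:psi2} and \eqref{E:Parameters} imply
$\abs{\lambda\,\partial\psi-p^*}\le C\eps^2+C\eps^{-1}\int_{s_i}^t\abs{e'}$. Also,
$\abs{e'}\le C+\abs{\varphi}$. By the Cauchy--Schwarz inequality,
\[
\int_{s_i}^t\abs{\lambda\,\partial\psi-p^*}\,\abs{e'}
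\le C\eps^2\int_{s_i}^t\abs{e'}+\frac{C}{\eps}\Bigl(\int_{s_i}^t\abs{e'}\Bigr)^2
\le C\eps\int_{s_i}^t(1+\abs{\varphi}^2).
\]
Since $\abs{p-p^*}\le2R$, we also have
$e^{LT}\abs{p-p^*}(2L+\abs{\varphi})\le C\abs{p-p^*}+\abs{\varphi}^2/4$. For large $n$, \eqref{E:W} and
\eqref{E:Wy} therefore give
\[
u^+_\Lambda(t,X)-y_t+\frac12\int_{t_0}^t\abs{\varphi}^2\,\dd s\le C\eps+C\int_I\abs{p-p^*}\,\dd s
\quad\text{for all }t\in I.
\]
Now \eqref{E:Aim} follows from \eqref{E:pp}.\qed

\subsection{Proof of Theorem~\ref{T:Main}}
(i) The estimate: Let $\Lambda\ge L$. By Assumption~\ref{A:H}~(iv),
$u^-_\Lambda(T,\cdot)\le h\le u^+_\Lambda(T,\cdot)$ on $\cC$. The process $y$ in \eqref{E:Forward} is adapted, so it
solves \eqref{E:BSDE} with $y_T$ in place of $h(X)$. By \eqref{E:Lin},
$J_n(a,z)-u_0=\E[\Gamma_{t_0,T}(h(X)-y_T)]$. Hence \eqref{E:Aim} implies
\begin{equation}\label{E:Surfaces}
\pm\bigl(J_n(\gamma^\pm(a))-u_0\bigr)\le C\eps-\tfrac12e^{-LT}\norm{\varphi(a)}^2
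\quad\text{for all }a\in V_n.
\end{equation}
Taking $\Lambda=L$ and using Lemma~\ref{L:Link}, we obtain \eqref{E:Main}.

(ii) Critical values: We claim that $\{\norm{\nabla J_n}\le1\}$ is bounded if $n$ is large. By \eqref{E:Gradient},
\begin{equation}\label{E:az}
a=\frac{\Pi(\Gamma v)-\nabla_zJ_n}{\Pi\Gamma},\qquad z=\frac{\Pi\zeta-\nabla_aJ_n}{\Pi\Gamma},
\end{equation}
and $\Pi\Gamma\ge e^{-LT}$. So $a$ is bounded on this set. Let $b_j$ be the maximum of $\abs{z_{t_j}}$ over all
outcomes. By \eqref{E:zeta:bound}, $b_j\le C_n+C\delta\sum_{i\ge j}b_i$, where only $C_n$ depends on $n$.
If $C\delta\le1/2$, backward induction bounds every $b_j$. This proves the claim, so $J_n$ satisfies the
Palais--Smale condition.

Suppose that $c_n^+$ is not a critical value. The deformation lemma \cite[Lemma~2.3]{Willem} then provides a
$\sigma>0$ and a continuous map, at bounded distance from the identity, that sends $\{J_n\le c_n^++\sigma\}$ into
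$\{J_n\le c_n^+-\sigma\}$. Composition with this map preserves $\cS_n^+$, which contradicts the definition of
$c_n^+$. The argument for $c_n^-$ is the same.\qed

\medskip
The same surfaces give the regularity of $u$ that we need in the next section.

\begin{cor}\label{C:Lip}
There is a $\Lambda_0\ge L$, depending only on $L$ and $T$, such that
$\abs{u(t,x)-u(t,\tilde x)}\le\Lambda_0\norm{x-\tilde x}_t$ for all $t$, $x$, $\tilde x$.
\end{cor}
\begin{proof}
Take $\Lambda=L$. Let $\gamma^+$ belong to $(t_0,x_0)$ and $\gamma^-$ to another point $(t_0,\tilde x_0)$. At a common
point $(a,z)$ of their images, $2z=p^+(a)+p^-(a)$, so $\abs{z}\le R$. By \eqref{E:Lin}, the two expected actions at
$(a,z)$ differ by at most $\Lambda_0\norm{x_0-\tilde x_0}_{t_0}$, where $\Lambda_0:=L+LT(1+R)$. By \eqref{E:Surfaces},
letting $n\to\infty$ gives $u(t_0,\tilde x_0)\le u(t_0,x_0)+\Lambda_0\norm{x_0-\tilde x_0}_{t_0}$. Both points were
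arbitrary, and the case $t=T$ is Assumption~\ref{A:H}~(iv).
\end{proof}

\section{Characteristics}\label{S:Char}
No differentiability of the data is assumed in this section. For a locally Lipschitz function $F$ on an affine Banach
space, Clarke's generalized gradient \cite{Clarke} is the set $\partial F(\theta)$ of all continuous linear functionals
dominated by
\[
F^\circ(\theta;\xi):=\limsup_{\theta'\to\theta,\ r\downarrow0}\frac{F(\theta'+r\xi)-F(\theta')}{r}.
\]
We apply this to $h$ on $\cC$ and to $H(s,\cdot)$ on $\cC\times\R\times\R^d$.

\begin{definition}\label{D:Char}
A \emph{random characteristic} from $(t_0,x_0)$ consists of a probability space with a filtration $(\cF_t)_{t\in I}$,
adapted processes $X\in\cC$ and $Y$ that are absolutely continuous on $I$, progressively measurable processes $Z$, $\rho$,
and $k$ with values in $\R^d$, $\R$, and $L^2$, and an $L^2$-valued random variable $g$. We require that $Z$ is bounded and
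that, almost surely and for a.e.~$t\in I$,
\begin{gather}
(k_t,\rho_t,X'_t)\in\partial H(t,X,Y_t,Z_t),\qquad g\in\partial h(X),\label{E:C1}\\
Y'_t=Z_t\cdot X'_t-H(t,X,Y_t,Z_t),\qquad Y_T=h(X),\label{E:C2}\\
\Gamma_tZ_t=\E\Bigl[\Gamma_T\,g(t)+\int_t^T\Gamma_s\,k_s(t)\,\dd s\Bigm|\cF_t\Bigr],
\qquad\Gamma_t:=\exp\int_{t_0}^t\rho_s\,\dd s.\label{E:C3}
\end{gather}
\end{definition}

On a one-point probability space, this is the classical characteristic system in the form of a Hamiltonian inclusion.

\begin{theorem}\label{T:Char}
There is a random characteristic from $(t_0,x_0)$ such that, almost surely, $Y_t=u(t,X)$ for all $t\in I$.
\end{theorem}

In particular, the action of almost every single trajectory is equal to $u(t_0,x_0)$.

\subsection{Proof of Theorem~\ref{T:Char}}
There are five steps. Let $\gamma^\pm$ be given by Proposition~\ref{P:Aim} with $\Lambda=\Lambda_0$.
By Corollary~\ref{C:Lip}, $u^-_\Lambda\le u\le u^+_\Lambda$ on $I\times\cC$. Hence \eqref{E:Aim} holds with $u$ in place
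of $u^\pm_\Lambda$.

(i) Almost critical points: Let $h_n$ and $H_n(t,\cdot)$ be mollifications of $h$ and $H(t,\cdot)$ on the
finite-dimensional spaces $\cP_n$ and $\cP_n\times\R\times\R^d$, with kernels supported in balls of radius $1/n$. They are
non-anticipating and have the same monotonicity and Lipschitz bounds as the data, with $2+\abs{z}$ in place of $1+\abs{z}$.
So Lemma~\ref{L:Gradient} applies to their expected action $\tilde J_n$, which is smooth. Since
$\abs{h_n-h}+\abs{H_n-H}\le C(1+\abs{z})/n$, formula \eqref{E:Lin} gives $\abs{\tilde J_n-J_n}\le C(1+\norm{z})/n$.
By \eqref{E:Surfaces}, for large $n$,
\begin{equation}\label{E:Surfaces2}
\pm\bigl(\tilde J_n(\gamma^\pm(a))-u_0\bigr)\le C\eps-\tfrac14e^{-LT}\norm{\varphi(a)}^2.
\end{equation}

Let $(\Phi_r)$ be the flow of $-\nabla\tilde J_n/(1+\norm{\nabla\tilde J_n})$. Its speed is at most one, so
$\Phi_{\sqrt\eps}\circ\gamma^+\in\cS_n^+$. By Lemma~\ref{L:Link}, there are $a^+$ and $a^-$ with
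$\Phi_{\sqrt\eps}(\gamma^+(a^+))=\gamma^-(a^-)$. As $\tilde J_n$ decreases along this orbit, \eqref{E:Surfaces2} yields
\[
\norm{\varphi(a^\pm)}^2\le C\eps,\qquad
\int_0^{\sqrt\eps}\frac{\norm{\nabla\tilde J_n}^2}{1+\norm{\nabla\tilde J_n}}\bigl(\Phi_r(\gamma^+(a^+))\bigr)\,\dd r\le C\eps.
\]
Thus the points $\gamma^\pm(a^\pm)$ are bounded uniformly in $n$, and the orbit contains a point $(a^n,z^n)$ with
\begin{equation}\label{E:Almost}
\norm{\nabla\tilde J_n(a^n,z^n)}\to0,\qquad\norm{(a^n,z^n)-\gamma^\pm(a^\pm)}\le\sqrt{\eps_n}.
\end{equation}
Let $X^n$, $Y^n$, $g^n$, $k^n$, $\rho^n$, $v^n$, $\Gamma^n$, $\zeta^n$ be the objects of section~\ref{S:Action} for $(a^n,z^n)$
and the data $(H_n,h_n)$. Let $y^n$ solve \eqref{E:Forward} for $(a^n,z^n)$ and the original $H$.

(ii) Closeness to the graph: By Gronwall's and the Cauchy--Schwarz inequality, the map $(a,z)\mapsto(X,y)$ is Lipschitz on
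bounded sets, uniformly in $n$, if the distance of the images is measured by $\E\sup_I\abs{\,\cdot\,}$. So
\eqref{E:Almost}, Corollary~\ref{C:Lip}, and \eqref{E:Aim} with both signs imply
\begin{equation}\label{E:Graph}
\E\sup_{t\in I}\abs{y^n_t-u(t,X^n)}\to0.
\end{equation}
In particular, $\E\abs{y^n_T-h_n(X^n)}\to0$. Comparing $Y^n$ and $y^n$ by \eqref{E:Lin}, we get
\begin{equation}\label{E:Graph2}
\sup_{t\in I}\E\abs{Y^n_t-u(t,X^n)}\to0.
\end{equation}

(iii) Tightness of $(z^n)$ in $L^2$: Put $P^n:=\Pi\zeta^n$. Write $\zeta_j:=\zeta^n_{t_j}$ and
$P_j:=P^n_{t_j}=\E[\zeta_j|\cG_{t_j}]$. By \eqref{E:zeta:bound}, the supremum and the total variation of $\zeta^n$ are bounded by
a random variable $B$ with $\E B^2\le C$. For $l\ge1$,
\[
\E\abs{P_{j+l}-P_j}^2=\E\abs{P_{j+l}}^2-\E\abs{P_j}^2-2\,\E\bigl[P_j\cdot(\zeta_{j+l}-\zeta_j)\bigr].
\]
Summing over $j$ and using Doob's inequality, we obtain
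\[
\sum_{j<n-l}\E\abs{P_{j+l}-P_j}^2\le l\,\E B^2+2l\,\E\bigl[B\max_j\abs{P_j}\bigr]\le5l\,\E B^2.
\]
Hence
\[
\E\int_{t_0}^{T-r}\abs{P^n_{t+r}-P^n_t}^2\,\dd t\le Cr
\]
for $r=l\delta$. This extends to all $r\in(0,T-t_0)$ because the left-hand side is affine between multiples of $\delta$.
Therefore $\E\norm{P^n}^2_{H^{1/4}(I)}\le C$, and $(P^n)$ is tight in $L^2$. The $\Gamma^n$ are uniformly Lipschitz and take values
in $[e^{-LT},1]$. By \eqref{E:az} and \eqref{E:Almost}, $\norm{z^n-P^n/\Gamma^n}\to0$. So $(z^n)$ is tight in $L^2$.

(iv) Passage to the limit: The variables $\Theta^n:=(a^n,v^n,\rho^n,k^n,g^n)$ have bounded second moments in the Hilbert space
$\mathbb{H}:=L^2(I;\R^d\times\R^d\times\R\times L^2)\times L^2$. Embed $\mathbb{H}$ compactly into a separable Hilbert space
$\mathbb{H}'$. Then $(\Theta^n,\norm{\Theta^n}_{\mathbb{H}},z^n,Y^n-u(\cdot,X^n))$ is tight in
$\mathbb{H}'\times\R\times L^2\times L^1(I)$. By Skorokhod's theorem, we may pass to a subsequence and to a common probability
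space on which, almost surely,
\[
\Theta^n\rightharpoonup(a,v,\rho,k,g)\text{ weakly in }\mathbb{H},\qquad z^n\to Z\text{ in }L^2.
\]
The limits are square integrable. It follows that $X^n\to X$ and $\Gamma^n\to\Gamma$ uniformly, where $X'=a$, and that
$\zeta^n\rightharpoonup\zeta$ weakly in $L^2$, with $\Gamma$ and $\zeta$ given by \eqref{E:zeta}. Put $Y_t:=u(t,X)$.
By \eqref{E:Graph2}, $Y^n\to Y$ in $L^1(I)$ almost surely. By \eqref{E:Graph}, $y^n\to Y$ uniformly in probability. Passing to the
limit in the integrated form of \eqref{E:Forward} gives \eqref{E:C2}.

Next, fix an outcome. Along a further subsequence, $(Y^n_s,z^n_s)\to(Y_s,Z_s)$ for a.e.~$s$ and $\abs{z^n}$ has a majorant in
$L^2(I)$. Let $\xi=(e,r,q)\in\cC_0\times\R\times\R^d$ with $e'\in L^2$, and let $e_n$ be the piecewise affine interpolant of $e$.
Since $k^n_s$ is a step function,
\[
\int_Ik^n_s(t)\cdot e'(t)\,\dd t+\rho^n_s\,r+v^n_s\cdot q
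\]
is the derivative of $H_n(s,\cdot)$ at $(X^n,Y^n_s,z^n_s)$ in the direction $(e_n,r,q)$. It is thus a limit of averages of difference
quotients of $H(s,\cdot)$ at points within $1/n$ of $(X^n,Y^n_s,z^n_s)$. Since $e_n\to e$ uniformly, its upper limit as $n\to\infty$ is
at most $H^\circ(s,X,Y_s,Z_s;\xi)$ for a.e.~$s$. By Fatou's lemma, the weak limit of a dominated sequence is a.e.\ at most its upper
limit. Hence
\[
\int_Ik_s(t)\cdot e'(t)\,\dd t+\rho_s\,r+v_s\cdot q\le H^\circ(s,X,Y_s,Z_s;\xi)\quad\text{for a.e.~}s.
\]
Let $(e',r,q)$ run through a countable dense subset of $L^2\times\R\times\R^d$. As $H^\circ$ is Lipschitz in
$\xi\in\cC_0\times\R\times\R^d$, we conclude that
\begin{equation}\label{E:Inclusion}
(k_s,\rho_s,v_s)\in\partial H(s,X,Y_s,Z_s)\quad\text{for a.e.~}s.
\end{equation}
The same argument gives $g\in\partial h(X)$. By Assumption~\ref{A:H}, it follows that
\begin{equation}\label{E:kg}
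\abs{g(t)}\le L,\qquad\abs{k_s(t)}\le L(1+\abs{Z_s})\,\mathbf{1}_{\{t<s\}}\quad\text{a.e.}
\end{equation}

(v) The adjoint equation: Let $S_t:=\int_{t_0}^t(a,v,\rho,k,Z)_s\,\dd s$, and let $(\cF_t)$ be the completed filtration generated by
$S$. Then $X$, $Y$, and $\Gamma$ are adapted, and $S'$ has a progressively measurable version. Define $S^n$ in the same way. On the
original coin space, $S^n$ is $(\cG_t)$-adapted because $H_n$ is non-anticipating.

Let $\Delta^n$ be either $\zeta^n-\Gamma^nz^n$ or $\Gamma^n(v^n-a^n)$, and let $\Delta$ be its weak limit. We have $\norm{\Delta^n}\le C$,
and $\norm{\Pi\Delta^n}\to0$ by \eqref{E:Gradient} and \eqref{E:Almost}. Let $s<t$. Let $F(S)$ be a bounded continuous function of
finitely many coordinates of $S$ at times not exceeding $s$. Rounding $s$ and $t$ up to grid points changes the process
$F(S^n)\mathbf{1}_{[s,t)}$ by at most $C\sqrt\delta$ in norm and turns it into an adapted step process. Therefore, by uniform
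integrability,
\[
\E\Bigl[F(S)\int_s^t\Delta_r\,\dd r\Bigr]=\lim_n\E\Bigl[F(S^n)\int_s^t\Delta^n_r\,\dd r\Bigr]=0.
\]
Since $S$ is continuous, $\cF_t$ is generated by a countable multiplicative class of such $F(S)$ with rational $s<t$. Hence
$\E[\Delta_t|\cF_t]=0$ for a.e.~$t$.

For the second choice of $\Delta^n$, this gives $v=a=X'$, so \eqref{E:Inclusion} becomes \eqref{E:C1}. For the first choice, it gives
\eqref{E:C3} in view of \eqref{E:kg}. Finally, let $b$ solve $b(t)=L+L\int_t^T(1+b)\,\dd s$. By \eqref{E:C3}, \eqref{E:kg}, and
$\rho\le0$,
\[
\E(\abs{Z_t}-b(t))^+\le L\int_t^T\E(\abs{Z_s}-b(s))^+\,\dd s\quad\text{for a.e.~}t.
\]
Gronwall's inequality shows that $\abs{Z}\le b$ a.e., so $Z$ has a bounded version.\qed

\begin{remark}\label{R:Local}
Suppose that the data satisfy Assumptions~4.1 and~4.2 of \cite{BK}, but that Assumption~\ref{A:H}~(ii) and~(iv) hold only on bounded sets
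of $(x,y)$. This allows dynamics of linear growth and path-dependent discount rates. Let $u$ be the minimax solution, and define $\cK$ with
the constant $L_H$ of \cite{BK}. Cut off the data by projecting each $x(s)$ and $y$ onto a ball that contains, with a margin of two, all
values of paths in $\cK$ and of $u$ on $I\times\cK$. The new data satisfy Assumption~\ref{A:H}. The proof of Proposition~\ref{P:Aim} uses
\eqref{E:Subbotin} only for $w\in\cK$, for $\abs{p}\le R$, and on single blocks. There the cut-off is inactive for large $n$. So the saddle
values of the cut-off action satisfy \eqref{E:Main} with the original $u$. The same applies at every point of $[t_0,T)\times\cK$, so the
cut-off does not change $u$ there. By \eqref{E:C1}, characteristics stay in $\cK$. Hence Theorem~\ref{T:Char} holds for the original data.
\end{remark}

\section{Differential games}\label{S:Games}
Let $A$ and $B$ be compact subsets of Euclidean spaces. Consider the dynamics and the cost
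\[
x'(t)=f(t,x,\alpha(t),\beta(t)),\qquad h(x)+\int_{t_0}^T\ell(t,x,\alpha(t),\beta(t))\,\dd t.
\]
The cost is minimized over $\alpha(t)\in A$ and maximized over $\beta(t)\in B$. Put
$G(t,x,z,\alpha,\beta):=\ell(t,x,\alpha,\beta)+z\cdot f(t,x,\alpha,\beta)$.

\begin{assumption}\label{A:Game}
(i) The functions $f$ and $\ell$ are Borel measurable in $t$, continuous in $(\alpha,\beta)$, and $L$-Lipschitz in $x$ with respect to
$\norm{\cdot}_t$. Moreover, $\abs{f}\le L$ and $\abs{\ell(t,0,\alpha,\beta)}\le L$.

(ii) For each $t$, the Fr\'echet derivatives $D_xf$ and $D_x\ell$ on $\cC$ exist and are continuous on $\cC\times A\times B$. The function
$h$ is $L$-Lipschitz, and it is $C^1$ on $\cC$.

(iii) Isaacs' condition holds: $H:=\min_A\max_BG=\max_B\min_AG$.
\end{assumption}

Discrete, distributed, and time-varying delays are all allowed. The data $(H,h)$ satisfy Assumption~\ref{A:H}. For continuous histories,
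Gomoyunov \cite{Gomoyunov} proved that the minimax solution $u$ is the value of the game in non-anticipating strategies.

\begin{theorem}\label{T:PMP}
Under Assumption~\ref{A:Game}, there are a filtered probability space, an adapted process $X\in\cC$, a bounded progressively measurable
process $Z$, and a progressively measurable process $\mu$ of probability measures on $A\times B$ such that the following holds almost
surely.

(i) State equation: $X$ is Lipschitz on $I$ and $X'_t=\int f(t,X,\cdot)\,\dd\mu_t$ for a.e.~$t$.

(ii) Adjoint equation: For a.e.~$t$, in the notation of \eqref{E:Riesz},
\[
Z_t=\E\Bigl[Dh(X)(t)+\int_t^T\!\!\int D_xG(s,X,Z_s,\cdot)(t)\,\dd\mu_s\,\dd s\Bigm|\cF_t\Bigr].
\]

(iii) Saddle point condition: For a.e.~$t$, the measure $\mu_t$ is concentrated on the saddle points of $G(t,X,Z_t,\cdot,\cdot)$.

(iv) Optimality: For all $t\in I$,
\[
u(t,X)+\int_{t_0}^t\!\int\ell(s,X,\cdot)\,\dd\mu_s\,\dd s=u(t_0,x_0).
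\]
\end{theorem}

\begin{proof}
Take the characteristic from Theorem~\ref{T:Char}. As $H$ does not depend on $y$, we have $\rho=0$. Fix $t$, drop it from the notation, and
write $\theta=(x,z)$. Let $\Sigma(\theta)$ be the compact set of saddle points of $G(\theta,\cdot,\cdot)$. We claim that
\begin{equation}\label{E:Danskin}
H^\circ(\theta;\xi)\le\max_{\Sigma(\theta)}D_\theta G(\theta,\cdot)[\xi].
\end{equation}
Indeed, let $\alpha'$ be optimal for the minimizer at $\theta'$ and $\beta'$ be optimal for the maximizer at $\theta'+r\xi$. Then
\[
H(\theta'+r\xi)-H(\theta')\le G(\theta'+r\xi,\alpha',\beta')-G(\theta',\alpha',\beta').
\]
As $\theta'\to\theta$ and $r\downarrow0$, every limit point of $(\alpha',\beta')$ consists of two optimal actions at $\theta$, so it lies in
$\Sigma(\theta)$. This proves \eqref{E:Danskin}.

By \eqref{E:C1}, \eqref{E:Danskin}, and separation in $L^2\times\R^d$, the pair $(k_t,X'_t)$ lies in the closed convex hull of the compact set
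$D_\theta G(\theta,\Sigma(\theta))$, where $\theta=(X,Z_t)$. So there is a probability measure $\mu$ on $A\times B$ with
\[
\int D_\theta G\,\dd\mu=(k_t,X'_t),\qquad
\int\Bigl[\max_BG(\theta,\alpha,\cdot)-\min_AG(\theta,\cdot,\beta)\Bigr]\mu(\dd\alpha,\dd\beta)=0.
\]
The second equation says that $\mu(\Sigma(\theta))=1$. Both left-hand sides are progressively measurable and weakly continuous in $\mu$.
Filippov's selection theorem \cite[Theorem~8.2.10]{AF} therefore provides a progressively measurable solution $\mu_t$. This gives (i) and
(iii). Then (ii) is \eqref{E:C3}. Finally, $H=\int G\,\dd\mu_t$ by (iii), so \eqref{E:C2} reads $Y'_t=-\int\ell\,\dd\mu_t$. Since
$Y_t=u(t,X)$, this is (iv).
\end{proof}

\section{The non-path-dependent case}\label{S:NonPPDE}
\subsection{General theory}
Let $H(t,x,y,z)=\widehat H(t,x(t),y,z)$ and $h(x)=\widehat h(x(T))$ satisfy Assumption~\ref{A:H}, and let $\widehat H$ be continuous. Let
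$\widehat u$ be the viscosity solution of
\[
\frac{\partial\widehat u}{\partial t}+\widehat H(t,\xi,\widehat u,\nabla\widehat u)=0\text{ on }(0,T)\times\R^d,\qquad
\widehat u(T,\cdot)=\widehat h.
\]
It is a minimax solution by \cite{Subbotin}. Hence $u(t,x)=\widehat u(t,x(t))$ by \cite[section~8]{BK}.

\begin{cor}
Let $(t_0,\xi)\in[0,T)\times\R^d$ and $x_0\equiv\xi$. Then
\[
\widehat u(t_0,\xi)=\lim_nc_n^-=\lim_nc_n^+.
\]
If $\widehat H$ and $\widehat h$ are $C^1$, then the system \eqref{E:Intro:Char} for $(\widehat H,\widehat h,\widehat u)$ has a solution
$(X,Y,Z,M)$ with $X_{t_0}=\xi$ on some filtered probability space.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{T:Main}. For $C^1$ data, \eqref{E:C1} means that $X'=\widehat H_z$, $\rho=\widehat H_y$,
$k_s=\widehat H_\xi\,\mathbf{1}_{[t_0,s)}$, and $g\equiv\nabla\widehat h(X_T)$. Pass to the right-continuous filtration. By \eqref{E:C3},
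after changing $Z$ on a null set, $\Gamma_tZ_t+\int_{t_0}^t\Gamma_s\widehat H_\xi\,\dd s$ is a bounded c\`adl\`ag martingale and
$Z_T=\nabla\widehat h(X_T)$. Integration by parts gives \eqref{E:Intro:Char}.
\end{proof}

\subsection{An example}\label{S:Example}
The coin cannot be omitted from Theorem~\ref{T:Main} or Theorem~\ref{T:Char}. This is the known discrepancy between variational and viscosity
solutions (see \cite{Viterbo,Wei}). The following instance also shows how the martingale repairs it.

Let $d=1$, $T=2$, $(t_0,x_0)=(0,0)$, and $\chi(z):=\sqrt{1+z^2}-1$. Put
\[
\widehat H(t,z):=-\chi(z)\text{ for }t<1,\qquad\widehat H(t,z):=\chi(z)\text{ for }t\ge1.
\]
Let $\widehat h$ be smooth, even, and non-decreasing on $[0,\infty)$, with $\widehat h(0)=-1$ and $\widehat h=0$ on $[1/2,\infty)$.

Along a deterministic characteristic, $z$ is constant. The contributions of the two halves of the time interval cancel, so $x(2)=0$ and the action
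is $\widehat h(0)=-1$. For the same reason, $-1$ is the only critical value of the restriction of $J_n$ to deterministic pairs $(a,z)$.

The convex conjugate of $\chi$ is $\chi^*(v)=1-\sqrt{1-v^2}\in[0,v^2]$ for $\abs{v}\le1$. The Hopf--Lax formula on each half gives
\[
\widehat u(1,\xi)=\max_{\abs{v}\le1}\{\widehat h(\xi+v)-\chi^*(v)\},\qquad
\widehat u(0,0)=\min_{\abs{v}\le1}\{\widehat u(1,v)+\chi^*(v)\}.
\]
The function $\widehat u(1,\cdot)$ is minimal at $0$. Hence $\widehat u(0,0)=\widehat u(1,0)\ge-1/4$, which is not the action of any deterministic
characteristic.

Let $v_*\in(0,1)$ attain the maximum in $\widehat u(1,0)$ and put $z_*:=\widehat h'(v_*)$, so that $\chi'(z_*)=v_*$. Let $X=Z=0$ on $[0,1)$. At time
$1$, toss a fair coin with outcome $\sigma=\pm1$, and continue with $X_t=\sigma v_*(t-1)$ and $Z_t=\sigma z_*$. Then $Z$ is a martingale, and this
is a random characteristic in the graph of $\widehat u$.

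\appendix
\section{On the penalty functional in section~\ref{S:Main}}\label{S:Appendix}
We verify \eqref{E:psi1} and \eqref{E:psi2}. On the convex cone $\{(r,\xi)\in\R\times\R^d:\abs{\xi}\le r\}$, put
\[
F(r,\xi):=r^2-\abs{\xi}^2+\abs{\xi}^4/r^2,\qquad F(0,0):=0.
\]
This function is homogeneous of degree two and smooth away from the origin, so it is $C^1$ on the cone. We have
\[
\tfrac34r^2\le F\le r^2,\qquad F_\xi=\bigl(4\abs{\xi}^2/r^2-2\bigr)\xi,\qquad F_r=2r-2\abs{\xi}^4/r^3.
\]
At $(r,\xi)=(\norm{e}_t,e(t))$, we have $\psi=(\eps^2+F)^{1/2}$, and we define $\partial\psi:=F_\xi/(2\psi)$. Both are continuous in $e$. Since
$\abs{F_\xi}\le2r$, we obtain \eqref{E:psi1}.

Let $e$ be absolutely continuous. Then so is $r(t):=\norm{e}_t$, and $0\le r'\le\abs{e'}$ a.e. If $\abs{e(t)}<r(t)$, then $r'(t)=0$. If
$\abs{e(t)}=r(t)$, then $F_r=0$. Thus $F_r\,r'=0$ a.e., and the chain rule gives the first part of \eqref{E:psi2}. By homogeneity,
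$\abs{\nabla F}\le Cr$ and $\abs{\nabla F_\xi}\le C$. So the gradient of $F_\xi/(2\psi)$ with respect to $(r,\xi)$ is bounded by
$C/\psi+Cr^2/\psi^3\le C/\eps$. This gives the second part.

\end{document}
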